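\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dP}{\mathcal{P}_{n,k-1}^{(k)}}

\begin{document}

\title{Polynomial bounds on the multicolor size-Ramsey number of tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size-Ramsey number $\hat R(\cG,r)$ is the least number of edges in a hypergraph that contains a monochromatic $\cG$ however its edges are colored with $r$ colors. For the $k$-uniform tight path $\dP$, Lu and Wang proved the bound $O(r^k(n\log n)^{k/2})$. Letzter, Pokrovskiy and Yepremyan later proved a bound that is linear in $n$, with an unspecified dependence on $r$. We obtain a bound that is both linear in $n$ and polynomial in $r$: for every $k\ge3$ and $\varepsilon>0$,
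\[\hat R(\dP,r)=O\big(r^{(k-1)^2+1+\varepsilon}\,n\big).\]
The path can always be found in the largest color class. We also improve the lower bound $\Omega(r^kn)$ of Bal, DeBiasio and Lo to $\Omega(r^{\beta_k}n)$, where $\beta_k\ge 2k-2$ and $\beta_k=(1+o(1))k\log k$.
\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs $\cG$ and $\cH$, write $\cH\to(\cG)_r$ if, whenever the edges of $\cH$ are colored with $r$ colors, some color class contains a copy of $\cG$. The {\em size-Ramsey number} of $\cG$ is
\[\hat R(\cG,r)=\min\{|E(\cH)|:\cH\to(\cG)_r\}.\]

For graphs, this parameter goes back to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}. Beck \cite{Beck} proved that $\hat R(P_n,2)=O(n)$ for the path $P_n$. The dependence on the number of colors is now known as well. For large $n$,
\[\hat R(P_n,r)=\Theta\big((r^2\log r)\,n\big),\]
where the upper bound is due to Krivelevich \cite{Kriv} and the lower bound to Beke, Li and Sahasrabudhe \cite{BLS}.

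The {\em tight path} $\dP$ has vertices $1,\dots,n$, and its edges are the sets of $k$ consecutive vertices. Dudek, La Fleur, Mubayi and R\"odl \cite{DFMR} asked whether its size-Ramsey number is linear in $n$ when $k\ge3$. Improving their upper bound, Lu and Wang \cite{LW} showed that
\[\hat R(\dP,r)=O\big(r^k(n\log n)^{k/2}\big).\]
Han, Kohayakawa, Letzter, Mota and Parczyk \cite{HKLMP} proved linearity for $k=3$ and $r=2$, and Letzter, Pokrovskiy and Yepremyan \cite{LPY} proved it for all $k$ and $r$. The constant in \cite{LPY} comes from an iteration of Ramsey-type arguments and is not estimated there. In the other direction, Winter \cite{Winter} gave lower bounds for two colors, and Bal, DeBiasio and Lo \cite{BDL} proved that for fixed $k$,
\[\hat R(\dP,r)=\Omega(r^kn).\]

To our knowledge, no upper bound that is linear in $n$ and polynomial in $r$ was known for any $k\ge3$. Our main result is such a bound. Like the argument of Lu and Wang, and unlike that of \cite{LPY}, our proof needs only the largest color class.

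\begin{theorem}\label{upper}
For every $k\ge3$ and $\varepsilon>0$ there is a constant $C$ such that, for every $r\ge2$ and all sufficiently large $n$,
\[\hat R(\dP,r)\le C\,r^{(k-1)^2+1+\varepsilon}\,n.\]
In fact, there is a $k$-uniform hypergraph $\cH$ with at most this many edges such that every set of at least $|E(\cH)|/r$ of its edges contains a copy of $\dP$.
\end{theorem}

The factor $r^k$ occurs both in \cite{LW} and in \cite{BDL}, and for $k=2$ it is correct up to a logarithm. Our second result shows that it is too small for every $k\ge3$. Indeed, the exponent of $r$ in a linear bound must grow faster than linearly in $k$.

\begin{theorem}\label{lower}
For $k\ge3$, let $\beta_k=\max\big\{2k-2,\ 1+k\sum_{j=2}^k\frac1j\big\}$. There is a constant $c=c(k)>0$ such that, for every $r\ge2$ and all sufficiently large $n$,
\[\hat R(\dP,r)\ge c\,r^{\beta_k}\,n.\]
\end{theorem}

The two exponents do not match. For $k=3$ the bounds are $\Omega(r^4n)$ and $O(r^{5+\varepsilon}n)$.

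\section{Proof of Theorem \ref{upper}}

We construct a hypergraph in which every subhypergraph with large codegrees has many vertices, and then show that this property forces long tight paths. For graphs, this is the strategy of Krivelevich \cite{Kriv}. Our construction starts from a high-dimensional expander (Proposition \ref{complex}) and passes to a random set of its vertices (Propositions \ref{sample} and \ref{host}). The path is assembled from short random walks, chosen so sparsely that they rarely collide (Proposition \ref{path}).

We use three standard tools. First, a binomial random variable $X$ satisfies the Chernoff bounds (see \cite{MU})
\begin{equation}\label{chernoff}
\Pr(X\le \E X/2)\le e^{-\E X/8},\qquad \Pr(X\ge x)\le 2^{-x}\quad\text{for } x\ge 6\E X.
\end{equation}
Second, the local lemma (see \cite{MU}) says that finitely many events can be avoided simultaneously if each has probability at most $1/(4D)$ and is mutually independent of all but at most $D\ge 1$ others. The third is Cheeger's inequality \cite{SJ}. Suppose that a symmetric stochastic matrix $P$ on a finite set $\Omega$ satisfies $\sum_{x\in A,\,y\notin A}P(x,y)\ge\phi|A|$ whenever $|A|\le|\Omega|/2$. Then
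\begin{equation}\label{cheeger}
\langle f,(I-P)f\rangle\ge\tfrac12\phi^2\|f\|^2\quad\text{for all $f\in\mathbb R^\Omega$ with sum zero.}
\end{equation}

We identify a hypergraph $\cF$ with its edge set. A {\em face} of $\cF$ is a subset of an edge, possibly empty. The number of edges containing $\sigma$ is its {\em degree} $d_\cF(\sigma)$, and $\partial\cF$ is the set of faces of size $k-1$. We call $\cF$ {\em $d$-thick} if it is nonempty and $d_\cF(\sigma)\ge d$ for all $\sigma\in\partial\cF$. By repeatedly deleting the edges through a $(k-1)$-set of degree less than $d$, we see that
\begin{equation}\label{core}
|\cF|\le d\,|\partial\cF|\quad\text{if $\cF$ has no $d$-thick subhypergraph.}
\end{equation}
A $k$-partite hypergraph has parts $V_1,\dots,V_k$, and each of its edges has one vertex in each part. It is {\em $(d,m)$-sparse} if every $d$-thick subhypergraph covers at least $m$ vertices of every part. This property passes to subhypergraphs.

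If a face $\sigma$ misses $V_i$, let $V_i(\sigma)$ be the set of $v\in V_i$ such that $\sigma\cup\{v\}$ is a face. If $\sigma$ misses two parts $V_i$ and $V_j$, the {\em link graph} $\Lambda(\sigma,i,j)$ joins $v\in V_i(\sigma)$ to $w\in V_j(\sigma)$ whenever $\sigma\cup\{v,w\}$ is a face. A biregular bipartite graph is a {\em $\lambda$-expander} if the second singular value of its biadjacency matrix is at most $\lambda$ times the first. For a uniformly random edge $vw$, this says that functions $f(v)$ and $g(w)$ always have correlation at most $\lambda$, or equivalently that $\Var(\E[f(v)\mid w])\le\lambda^2\Var(f(v))$ for all $f$. Logarithms are natural.

The first proposition is a variant of the construction of Kaufman and Oppenheim \cite{KO} (see also \cite{HS,GV}), and its proof uses Oppenheim's descent argument \cite{Opp}. We include the proof because we need the exact degrees and a dense set of sizes.

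\begin{proposition}\label{complex}
Let $k\ge3$, let $q\ge4k^2$ be a power of $2$, and put $\Delta=q^{\binom k2}$. If $N$ is a sufficiently large power of $2$, then there is a $k$-partite hypergraph $\cX$ with parts of size $N$ such that:
\begin{enumerate}[(i)]
\item every vertex has degree $\Delta$, and every member of $\partial\cX$ has degree $q$;
\item every link graph is a biregular $(2/\sqrt q)$-expander with degrees in $[q,\Delta]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use $k\times k$ matrices over $\F_q[t]$, with indices modulo $k$ and matrix units $E_{i,j}$. For $T\subseteq[k]$, let $\Gamma_T$ be the group generated by the matrices $I+atE_{i,i+1}$ with $a\in\F_q$ and $i\in T$. Put $\Gamma=\Gamma_{[k]}$. If $T\ne[k]$, then $\Gamma_T$ consists of all matrices
\[I+\sum a_{i,\ell}\,t^\ell E_{i,i+\ell}\qquad(a_{i,\ell}\in\F_q),\]
where the sum is over all $i$ and $1\le\ell<k$ with $\{i,\dots,i+\ell-1\}\subseteq T$. Indeed, after rotating the indices so that $k\notin T$ and conjugating by ${\rm diag}(t,\dots,t^k)$, we have the usual generators of a block diagonal unitriangular group over $\F_q$. Hence $\Gamma_T\cap\Gamma_{T'}=\Gamma_{T\cap T'}$, $|\Gamma_{\{i\}}|=q$ and $|\Gamma_{[k]\setminus\{i\}}|=\Delta$.

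For distinct $i,h,j$, the commutator of $I+fE_{i,h}$ and $I+gE_{h,j}$ is $I+fgE_{i,j}$. By induction on $s$, for all $i\ne j$ the group $\Gamma$ contains some $I+t^\ell E_{i,j}$ with $\ell\ge2^s$. Thus the reductions of $\Gamma$ modulo powers of $t$ have unbounded order. They are $2$-groups, since all our matrices equal $I$ modulo $t$. A normal subgroup $M$ of a finite $2$-group contains normal subgroups of the whole group of every order dividing $|M|$. So $\Gamma$ has a quotient $G$ of order $\Delta N$ through which reduction modulo $t^k$ factors. The union of the groups $\Gamma_T$ with $T\ne[k]$ maps injectively to $G$. Therefore their images $G_T$ have the same orders and intersections as before. We put $G_{[k]}=G$.

Let $V_i$ be the set of left cosets of $G_{[k]\setminus\{i\}}$. For each $g\in G$, the $k$ cosets containing $g$ form an edge of $\cX$, which we identify with $g$. If a face $\sigma$ of the edge $g$ misses exactly the parts indexed by $T$, then the edges containing $\sigma$ form the coset $gG_T$. This proves (i).

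The stabilizer of $\sigma$ in $G$ acts transitively on these edges. So for distinct $i,j\in T$ the graph $\Lambda(\sigma,i,j)$ is biregular, and a uniformly random edge of $\cX$ containing $\sigma$ induces a uniformly random edge of it. Its degrees lie in $[q,\Delta]$ by (i). It is connected, because $G_{T\setminus\{i\}}$ and $G_{T\setminus\{j\}}$ generate $G_T$.

To prove (ii), we show by induction on $|T|$ that this graph is a $(\sqrt q-|T|+2)^{-1}$-expander. Suppose that $T=\{i,j\}$. If $i$ and $j$ are not consecutive, the graph is complete bipartite. Otherwise $G_T$ is the $3\times3$ unitriangular group, and the graph is the incidence graph of points and non-vertical lines in $\F_q^2$. Its biadjacency matrix $B$ satisfies $BB^{\top}=qI+(J-I)\otimes J$, where $J$ is the $q\times q$ all-ones matrix. The eigenvalues of $BB^\top$ are $q^2$ (once), $q$ and $0$, as required.

Now let $|T|\ge3$ and $\lambda=(\sqrt q-|T|+3)^{-1}$. Let $X_i\in V_i$, $i\in T$, be the remaining vertices of a random edge containing $\sigma$. Let $\mu$ be the maximum of $\E[f(X_i)g(X_j)]$ over distinct $i,j\in T$ and functions $f,g$ of mean $0$ and variance $1$. By connectivity, $\mu<1$. Take a maximizer and a third index $h\in T$. Let $a,b\le\mu$ be the standard deviations of $\E[f(X_i)\mid X_h]$ and $\E[g(X_j)\mid X_h]$. Conditioning on $X_h$, and using the induction hypothesis and the Cauchy--Schwarz inequality, we get
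\[\mu\le ab+\lambda\sqrt{(1-a^2)(1-b^2)}\le ab+\lambda(1-ab)\le\mu^2+\lambda(1-\mu^2).\]
Hence $\mu\le\lambda(1+\mu)$, that is, $\mu\le(\sqrt q-|T|+2)^{-1}$.
\end{proof}

In the next two propositions, $k\ge3$ and $0<\eta<1/(4k)$ are fixed, implicit constants depend only on $k$ and $\eta$, and $q$ is a sufficiently large power of $2$. We set
\[\Delta=q^{\binom k2},\qquad p=q^{-1/2},\qquad u=q^\eta.\]
Consider a biregular graph with parts $V,W$ and corresponding degrees $d_V,d_W$, together with a set $U$ of its vertices. A {\em $\delta$-pair} consists of nonempty sets $A\subseteq V\cap U$ and $B\subseteq W\cap U$ such that every vertex of $A$ has at least $\delta pd_V$ neighbors in $B$, and every vertex of $B$ has at least $\delta pd_W$ neighbors in $A$. Write $\|A\|=|A|/(p|V|)$ and $\|B\|=|B|/(p|W|)$. The pair is {\em small} if $\min\{\|A\|,\|B\|\}<\delta/u$.

\begin{proposition}\label{sample}
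Suppose that the graph is a $2p$-expander with $d_V,d_W\in[q,\Delta]$, and let $u^2p\le\delta\le1$. Let $U$ contain each vertex independently with probability $p$. With probability at least $1-e^{-\sqrt u}$, the small $\delta$-pairs together cover at most $\Delta^{-3}(|V|+|W|)$ vertices.
\end{proposition}

\begin{proof}
We will often use that $d_V|V|=d_W|W|$ and that $\delta pd_V,\delta pd_W\ge u^2$. Put $\xi=\Delta^{-4}$. We will show that, with probability at least $1-\frac12e^{-\sqrt u}$,
\begin{equation}\label{gap}
\text{no small $\delta$-pair satisfies }\xi\le\|A\|\le\|B\|.
\end{equation}
This suffices. Indeed, suppose that \eqref{gap} holds, and also holds with $V$ and $W$ exchanged. Counting the edges of a $\delta$-pair shows that $\|A\|$ and $\|B\|$ differ by a factor of at most $1/(\delta p)\le q$. So every small pair has $\|A\|,\|B\|<q\xi$. As $2q\xi<\delta/u$, the union of two small pairs is again a small pair. Hence the union of all of them is small, and it covers at most $q\xi(|V|+|W|)$ vertices.

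To prove \eqref{gap} we use containers, in the spirit of Kleitman and Winston \cite{KW}. For $A\subseteq V$, let $W_\tau(A)$ be the set of vertices with at least $\tau$ neighbors in $A$. Suppose that $q^{-O(1)}|V|\le a\le|V|$ and $\Omega(u^2)\le\tau\le\Delta$. We claim that there is a family $\cY(a,\tau)$ of subsets of $W$, not depending on $U$, such that
\begin{equation}\label{count}
\log|\cY(a,\tau)|=O\big(a(\log q)^3/\tau\big)
\end{equation}
and every $A\subseteq V$ with $|A|\le a$ has a {\em container} $Y\in\cY(a,\tau)$ satisfying
\[W_\tau(A)\subseteq Y\subseteq W_{\tau/12}(A).\]

Put $b=\lfloor\tau/(\log q)^2\rfloor$, and let $\cY(a,\tau)$ consist of the sets $W_{\tau/(2b)}(T)$ with $T\subseteq V$ and $|T|\le a/b$. There are at most $(e|V|b/a)^{a/b}$ such $T$, which gives \eqref{count}. Given $A$, place its vertices independently and uniformly into $b$ classes. A vertex of $W_\tau(A)$ fails if it has fewer than $\tau/(2b)$ neighbors in some class. A vertex of $W\setminus W_{\tau/12}(A)$ fails if it has at least $\tau/(2b)$ neighbors in some class. By \eqref{chernoff}, each failure has probability at most $\Delta e^{-(\log q)^2/8}$, and it is independent of all but at most $\Delta^2$ others. By the local lemma, some partition has no failure. Taking its smallest class as $T$ proves the claim.

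Fix one of the $O(\log q)$ numbers $\alpha=2^i\xi\le\delta/u$ with $i\ge0$. We will exclude $\delta$-pairs with $\alpha\le\|A\|<2\alpha$ and $\|A\|\le\|B\|$. Let $\tau=\delta pd_W$ and $J=\lceil1/\eta\rceil$, and for $0\le j\le J$ put
\[a_j=\frac{2\alpha p|V|}{u^j},\qquad \tau_j=\frac{\tau}{12\cdot24^j},\qquad\gamma_j=\frac{\alpha}{6\cdot2^j}.\]
If $a_0<\tau$, there is no such pair. So assume $a_0\ge\tau$, which gives $\alpha p|W|\ge u^2/2$. We claim that the following hold with probability $1-e^{-\Omega(u)}$.
\begin{enumerate}[(a)]
\item Every $Y\in\cY(a_0,\tau)$ with $|Y|\le\gamma_0|W|$ has $|Y\cap U|<\alpha p|W|$.
\item Let $j<J$ with $a_j\ge\tau_j$, and let $Y\in\cY(a_j,\tau_j)$ with $|Y|\ge\gamma_j|W|$. Then the set $Y^*$ of vertices with more than $\tau_j|Y|/(48a_j)$ neighbors in $Y$ has $|Y^*\cap U|<a_{j+1}$.
\end{enumerate}
A given $Y$ violates (a) with probability at most $2^{-\alpha p|W|}$, by \eqref{chernoff}. Since $a_0/\tau\le2\alpha p|W|/u^2$, the estimate \eqref{count} allows a union bound.

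For (b), put $\gamma=|Y|/|W|$. The fraction of the neighbors of a random $v\in V$ that lie in $Y$ has mean $\gamma$ and variance at most $4p^2\gamma$. On $Y^*$ this fraction exceeds
\[\theta=\frac{\tau_j|Y|}{48a_jd_V}=\Theta\Big(\frac{\delta\gamma u^j}{\alpha}\Big),\]
and $\theta\ge2\gamma$ because $\delta/\alpha\ge u$. Chebyshev's inequality, together with $\gamma=\Omega(\alpha)$ and $p/\delta\le u^{-2}$, gives
\[p|Y^*|\le\frac{16p^2\gamma}{\theta^2}\,p|V|=O(a_j/u^4).\]
By \eqref{chernoff}, $Y$ violates (b) with probability at most $2^{-a_j/u}$. Since $a_j\ge\tau_j=\Omega(u^2)$, a union bound using \eqref{count} proves the claim.

Assume (a) and (b), and suppose that $(A,B)$ is a pair of the kind we wish to exclude. We construct sets $A_j\subseteq A$ with
\[|A_j|\le a_j\quad\text{and}\quad|W_{\tau_j}(A_j)|\ge\gamma_j|W|.\]
The container of $A$ in $\cY(a_0,\tau)$ contains $B$, so by (a) we can take $A_0=A$. Given $A_j$ with $j<J$, note that $a_j\ge\tau_j$, since $W_{\tau_j}(A_j)$ is nonempty. Let $Y$ be the container of $A_j$ in $\cY(a_j,\tau_j)$, and put $A_{j+1}=A_j\cap Y^*$. By (b), $|A_{j+1}|\le a_{j+1}$. At most $\tau_j|Y|/48$ edges join $A_j\setminus Y^*$ to $Y$, while each vertex of $Y$ has at least $\tau_j/12$ neighbors in $A_j$. So at least half of the vertices of $Y$ have at least $\tau_j/24$ neighbors in $A_{j+1}$, as needed.

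Counting the edges at $A_J$ now gives $\gamma_J|W|\tau_J\le a_Jd_V$. Thus $\delta=O(u^{-J})=O(1/q)$, a contradiction. A union bound over $\alpha$ proves \eqref{gap}.
\end{proof}

\begin{proposition}\label{host}
If $N$ is a power of $2$ that is sufficiently large in terms of $q$ and $k$, then there is a nonempty $k$-partite hypergraph $\cH$ such that:
\begin{enumerate}[(i)]
\item $\cH$ is $(u^k,N/q)$-sparse;
\item $|\cH|\ge\frac{\sqrt q}{4k}\,|\partial\cH|$;
\item $|\cH|\le2q^{k(k-2)/2}N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\cX$ from Proposition \ref{complex}. Link graphs and the sets $V_i(\sigma)$ will refer to $\cX$. Let $U$ contain each vertex independently with probability $p$. For $0\le s\le k-1$ put $\delta_s=u^{s+1}p\le1$. Let $Z$ be the set of vertices that belong to a small $\delta_{|\sigma|+1}$-pair in some link graph $\Lambda(\sigma,i,j)$. Let $\cH$ consist of the edges of $\cX$ inside $U\setminus Z$.

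There are $O(\Delta N)$ link graphs with $\sigma\ne\emptyset$, each on at most $2\Delta$ vertices. By Proposition \ref{sample}, each contributes to $Z$ with probability at most $e^{-\sqrt u}$. The $O(1)$ link graphs with $\sigma=\emptyset$ have $2N$ vertices each. Hence
\[\E|Z|=O\big(\Delta^2Ne^{-\sqrt u}+\Delta^{-3}N\big)=O(\Delta^{-3}N).\]
So with probability at least $1/2$, at most $N/\Delta$ edges meet $Z$. The numbers of members of $\cX$ and of $\partial\cX$ inside $U$ have means $p^k\Delta N=q^{k(k-2)/2}N$ and $kp^{k-1}\Delta N/q$. For fixed $q$, their variances grow at most linearly in $N$, since $\cX$ has bounded degrees. By Chebyshev's inequality we can therefore choose $U$ with
\[\tfrac12p^k\Delta N\le|\cH|\le2p^k\Delta N,\qquad|\partial\cH|\le2kp^{k-1}\Delta N/q.\]
This gives (ii) and (iii).

For (i), let $\cF\subseteq\cH$ be $u^k$-thick. We show by downward induction on $s$ that, if a face $\sigma$ of $\cF$ has size $s$ and misses $V_i$, then at least $\delta_sp|V_i(\sigma)|$ vertices of $V_i$ extend it to a face of $\cF$. For $s=k-1$ this number is $u^k$, so the statement holds. For $s<k-1$, let $V_j$ be another part missed by $\sigma$. Let $A\subseteq V_i$ and $B\subseteq V_j$ be the sets of vertices that extend $\sigma$ in $\cF$. By the induction hypothesis, $(A,B)$ is a $\delta_{s+1}$-pair in $\Lambda(\sigma,i,j)$. It avoids $Z$, so it is not small, and $\|A\|\ge\delta_{s+1}/u=\delta_s$. This completes the induction. The case $s=0$ says that $\cF$ covers at least $up^2N\ge N/q$ vertices of each part.
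\end{proof}

We next turn sparseness into a long path. Expanding subhypergraphs were earlier used to find tight cycles by Sudakov and Tomon \cite{ST}. The estimate \eqref{sweep} below is a simple form of the detectability lemma \cite{AALV}, and the closing depth-first search is that of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}.

\begin{proposition}\label{path}
For every $k\ge3$ there is a constant $C_0$ with the following property. Let $K\ge3$ and $d\ge2$, and let $m$ be sufficiently large in terms of $k$ and $K$. If a nonempty $k$-partite hypergraph $\cF_0$ is $(d,m)$-sparse and
\[C_0\,d(\log K)^6\,|\partial\cF_0|\le|\cF_0|\le Km,\]
then $\cF_0$ contains a tight path on at least $m/(C_0(\log K)^3)$ vertices.
\end{proposition}

\begin{proof}
We first pass to an expanding subhypergraph. Let $D=\frac14C_0d(\log K)^6$ and $\theta=1/(4\log K)$. For nonempty $\cF\subseteq\cF_0$, define
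\[s(\cF)=\sum_{\sigma\in\partial\cF}\min\{d_\cF(\sigma),D\},\qquad
\Phi(\cF)=\frac{s(\cF)}{|\cF|}+\theta\log\max\Big\{1,\frac{|\cF|}m\Big\}.\]
Choose $\cF$ minimizing $\Phi$, and put $M=|\cF|$. As $\Phi(\cF_0)\le1/2$, we have $k\le s(\cF)\le M/2$. If some $\sigma\in\partial\cF$ had degree less than $D$, deleting an edge through it would lower $s$ by at least $1$, and so would lower $\Phi$. Hence $\cF$ is $D$-thick. By sparseness, $M\ge Dm\ge2m$.

Let $\cF=A\cup B$ be a partition with $0<|A|\le M/2$. By minimality, $s(A)\ge|A|(s(\cF)/M+\theta\log2)$ and $s(B)\ge|B|s(\cF)/M$. Since $\min\{a,D\}+\min\{b,D\}-\min\{a+b,D\}\le\min\{a,b\}$ for all $a,b\ge0$, it follows that
\begin{equation}\label{cut}
\sum_{\sigma\in\partial\cF}\min\{d_A(\sigma),d_B(\sigma)\}\ge s(A)+s(B)-s(\cF)\ge\frac\theta2|A|.
\end{equation}

Let $P_i$ be the transition matrix on $\cF$ that removes the vertex in $V_i$ from an edge, and moves to a uniformly random edge containing the other $k-1$ vertices. Each $P_i$ is an orthogonal projection. For $P=\frac1k\sum_iP_i$, inequality \eqref{cut} gives
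\[\sum_{x\in A,\,y\in B}P(x,y)=\frac1k\sum_{\sigma\in\partial\cF}\frac{d_A(\sigma)d_B(\sigma)}{d_\cF(\sigma)}\ge\frac\theta{4k}|A|.\]
Put $\gamma=\theta^2/(32k^2)$ and $Q=P_1P_2\cdots P_k$. Given $f$ with sum zero, let $f_0=f$ and $f_i=P_if_{i-1}$. Since $f_i$ is in the range of $P_i$,
\[\|f-P_if\|^2\le\|f-f_i\|^2\le k\sum_{j=1}^k\|f_j-f_{j-1}\|^2=k\big(\|f\|^2-\|f_k\|^2\big).\]
The average of the left side over $i$ is $\langle f,(I-P)f\rangle$, which is at least $\gamma\|f\|^2$ by \eqref{cheeger}. Thus
\begin{equation}\label{sweep}
\|Q^{\top}f\|^2=\|f_k\|^2\le(1-\gamma/k)\|f\|^2.
\end{equation}
Set
\[L=\lceil C_1(\log K)^3\rceil,\qquad T=\frac{m}{10^7k(L+1)^2},\qquad\rho=\frac TM.\]
Since $M\le Km$, we can choose $C_1=C_1(k)$, independently of $C_0$, so that $(1-\gamma/k)^{L/2}\le\rho/100$. As $Q$ is doubly stochastic, \eqref{sweep} shows that all $A,B\subseteq\cF$ satisfy
\begin{equation}\label{mix}
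\sum_{x\in A,\,y\in B}Q^L(x,y)\ge\frac{|A||B|}M-\frac\rho{100}\sqrt{|A||B|}.
\end{equation}

A {\em walk} is a sequence $w=(x_0,\dots,x_L)$ of edges of $\cF$ with positive weight $\pi(w)=\prod_{t=1}^LQ(x_{t-1},x_t)$. Its {\em ends} are $x_0$ and $x_L$. List the vertices of $x_0,x_1,\dots,x_L$ in turn, each edge in the order $V_1,\dots,V_k$. Any $k$ consecutive entries of this list form an edge of $\cF$. For all $x$ and $t$, the walks with $x_t=x$ have total weight $1$. Also $\pi(w)\le D^{-kL}\le\rho/100$.

Declare each edge of $\cF$ a {\em terminal} independently with probability $\rho$. Then declare each walk $w$ whose ends are distinct terminals {\em active}, independently with probability $100\pi(w)/\rho$. By Chebyshev's inequality, with probability tending to $1$ as $m\to\infty$ there are between $0.9T$ and $1.1T$ terminals. Condition on such a set of terminals. If $A$ and $B$ are disjoint sets of at least $T/5$ terminals each, then by \eqref{mix} the expected number of active walks from $A$ to $B$ is at least $2T$. So there is none with probability at most $e^{-2T}$. There are at most $3^{1.1T}$ pairs $(A,B)$. Hence, with probability tending to $1$,
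\begin{equation}\label{joined}
\text{every such pair has an active walk from $A$ to $B$.}
\end{equation}

Call a vertex {\em heavy} if its degree in $\cF$ exceeds $M/m$. Each part $V_i$ has fewer than $m$ heavy vertices. By sparseness and \eqref{core}, at most $d|\partial\cF|\le kdM/D$ edges contain one of them. We now bound the unconditional expected numbers of three kinds of {\em obstruction}.
\begin{enumerate}[(1)]
\item {\em An active walk that contains a heavy vertex.} A walk $w$ with distinct ends is active with probability $100\rho\pi(w)$. So the expected number is at most
\[100\rho(L+1)\,k^2dM/D=100k^2(L+1)dT/D.\]
\item {\em Two active walks, with four distinct ends, that share a vertex which is not heavy.} The walks through such a vertex have total weight at most $(L+1)M/m$. So the expected number is at most
\[(100\rho)^2\cdot M\cdot k(L+1)\cdot(L+1)M/m=T/1000.\]
\item {\em Active walks $w$ from $x$ to $y$ and $w'$ from $y$ to $z$, with $x,y,z$ distinct, such that the list of their concatenation repeats a vertex.} Here $y$ is listed once. Both walks are active with probability $10^4\rho\,\pi(w)\pi(w')$. In $2L$ steps of $Q$ we choose $2kL$ vertices, each uniformly from at least $D$ candidates, of which at most $2L$ were listed before. So the expected number is at most
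\[10^4\rho\cdot M\cdot4kL^2/D=4\cdot10^4kL^2T/D.\]
\end{enumerate}
If $C_0$ is large, each of these bounds is at most $T/1000$. By Markov's inequality, some outcome has at least $0.9T$ terminals, has at most $T/10$ obstructions, and satisfies \eqref{joined}. For each obstruction, delete one end of one of its walks from the set of terminals. At least $0.8T$ terminals remain, and the active walks between them form a directed graph with no obstruction.

Run depth-first search on this directed graph. At some moment the finished terminals and the unvisited terminals are equal in number. No arc goes from the former to the latter, so by \eqref{joined} both numbers are less than $T/5$. The stack is then a directed path on at least $0.4T$ terminals. Concatenate the walks along it. As (3) does not occur, no vertex is repeated within two consecutive walks. As (1) and (2) do not occur, walks that are not consecutive share no vertex. We obtain a tight path on at least $kL(0.4T-1)\ge LT$ vertices, and $LT\ge m/(C_0(\log K)^3)$ for large $C_0$.
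\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Choose $\eta>0$ small in terms of $k$ and $\varepsilon$, and then $q_0$ large. Let $q\ge q_0$ be the least power of $2$ with $q^{1/2-(k+1)\eta}\ge r$. Let $N$ be the least power of $2$ with $N\ge q^{1+\eta}n$. For large $n$, take $\cH$ from Proposition \ref{host}, and put
\[d=q^{k\eta},\qquad m=N/q,\qquad K=2q^{k(k-2)/2+1}.\]
Let $\cF_0\subseteq\cH$ have at least $|\cH|/r$ edges. Then $\cF_0$ is $(d,m)$-sparse, and
\[Km\ge|\cF_0|\ge\frac{\sqrt q}{4kr}|\partial\cH|\ge\frac{q^\eta d}{4k}|\partial\cF_0|\ge C_0\,d(\log K)^6|\partial\cF_0|.\]
By Proposition \ref{path}, $\cF_0$ contains a tight path on at least $q^\eta n/(C_0(\log K)^3)\ge n$ vertices. Applying this to the largest color class gives $\cH\to(\dP)_r$. Finally, $q=O(r^{2/(1-2(k+1)\eta)})$, so for small $\eta$,
\[|\cH|\le4q^{k(k-2)/2+1+\eta}\,n=O\big(r^{(k-1)^2+1+\varepsilon}\,n\big).\qedhere\]
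\end{proof}

\section{Proof of Theorem \ref{lower}}

We repeatedly remove a large subhypergraph with no long tight path. Two ways to find one are to use a small set of vertices and to use faces of small degree, and both appear in \cite{BDL}. The improvement comes from a third way. Each face picks a random neighboring vertex, and we keep the edges whose faces agree. The choices are coupled by the known method of correlated sampling (see \cite{KT,AS}). Throughout this section $\beta=\beta_k$, and implicit constants depend only on $k$.

\begin{proposition}\label{free}
For every $k\ge3$ there is $c_0\in(0,1/2)$ such that the following holds for every integer $s\ge2$ and all sufficiently large $n$. Every $k$-uniform hypergraph $\cH$ with $|\cH|\le c_0s^\beta n$ has a $\dP$-free subhypergraph with at least $c_0|\cH|/s$ edges.
\end{proposition}

\begin{proof}
A random partition of the vertices gives a $k$-partite $\cF\subseteq\cH$ with $|\cF|\ge k!\,k^{-k}|\cH|$. Faces and degrees will refer to $\cF$. For an edge $e$ and $S\subseteq[k]$, let $e_S$ be the set of vertices of $e$ in the parts indexed by $S$. For $i\notin S$, put
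\[b_e(i,S)=d(e_S)/d(e_{S\cup\{i\}}).\]
For every ordering $i_1,\dots,i_k$ of $[k]$, these ratios telescope:
\begin{equation}\label{telescope}
|\cF|=\prod_{m=0}^{k-1}b_e\big(i_{m+1},\{i_1,\dots,i_m\}\big).
\end{equation}
For a face $\sigma$ that misses $V_i$, the formula $\mu_\sigma(v)=d(\sigma\cup\{v\})/d(\sigma)$ defines a probability distribution on $V_i$.

Let $\kappa=2k3^k$. Call $e$ {\em typical} if $b_e(i,S)\ge b_e(i,S')/\kappa$ whenever $S\subseteq S'\subseteq[k]\setminus\{i\}$. Fix $i,S,S'$, and condition a random edge on $e_{S'}$. The inequality fails when the vertex $v\in e\cap V_i$ satisfies $\mu_{e_{S'}}(v)<\mu_{e_S}(v)/\kappa$. As $v$ has distribution $\mu_{e_{S'}}$, this has probability at most $1/\kappa$. Hence at least half of the edges are typical.

We claim that if $c_0<\kappa^{-k}$, then every typical edge $e$ satisfies one of the following for some $i$:
\begin{enumerate}[(A)]
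\item $b_e(i,\emptyset)\le sn$;
\item $b_e(i,[k]\setminus\{i\})\le s$;
\item there is $S\subseteq[k]\setminus\{i\}$ with $|S|\ge2$ such that $b_e(i,S\setminus\{j\})\le s\,b_e(i,S)$ for all $j\in S$.
\end{enumerate}
Suppose not. Since (B) and (C) fail, for each $i$ there is a chain
\[[k]\setminus\{i\}=S^i_{k-1}\supset S^i_{k-2}\supset\dots\supset S^i_1\]
with $|S^i_t|=t$ and $b_e(i,S^i_t)>s^{k-t}$. For nonempty $S\subseteq[k]\setminus\{i\}$, let $\nu_i(S)\ge1$ be the number of sets in this chain that contain $S$. Since $e$ is typical, $b_e(i,S)\ge s^{\nu_i(S)}/\kappa$. Since (A) fails, \eqref{telescope} shows that every ordering satisfies
\[|\cF|\ge\kappa^{-k}s^{1+\nu}n,\qquad\text{where }\ \nu=\sum_{m=1}^{k-1}\nu_{i_{m+1}}(\{i_1,\dots,i_m\}).\]
An ordering with $i_2=1$ and $\{i_1\}=S^1_1$ has $\nu\ge(k-1)+(k-2)$. For a uniformly random ordering,
\[\E\nu=\sum_{m=1}^{k-1}\sum_{t=1}^{k-1}\frac{\binom tm}{\binom{k-1}m}=\sum_{m=1}^{k-1}\frac{\binom k{m+1}}{\binom{k-1}m}=\sum_{m=1}^{k-1}\frac k{m+1}.\]
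Thus some ordering has $1+\nu\ge\beta$. This contradicts $|\cF|\le c_0s^\beta n$ and proves the claim.

Assign each typical edge to the first of (A), (B), (C) that it satisfies for some $i$. Then some set $\cE$ of $\Omega(|\cF|)$ edges is assigned to the same condition, with the same $i$ and, in case (C), the same $S$. In each case we find a $\dP$-free subhypergraph of $\cF$ with $\Omega(|\cE|/s)$ edges, which proves the proposition. Note that a tight path in $\cF$ visits the parts with period $k$.

\medskip\noindent{\bf Case (A).}
The vertices of $V_i$ covered by $\cE$ have degree at least $|\cF|/(sn)$, so there are at most $sn$ of them. Divide them into $2ks$ groups, each of size less than $\lfloor n/k\rfloor$. Some group meets at least $|\cE|/(2ks)$ edges. These edges contain no $\dP$, since $\dP$ has $\lfloor n/k\rfloor$ disjoint edges.

\medskip\noindent{\bf Case (B).}
Each face $e_{[k]\setminus\{i\}}$ with $e\in\cE$ has degree at most $s$. Keep one edge through each of these faces. We keep at least $|\cE|/s$ edges, and no two of them differ only in $V_i$. So they contain no tight path on $2k$ vertices.

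\medskip\noindent{\bf Case (C).}
Let $\xi_v$, $v\in V_i$, be independent exponential random variables of mean $1$. For a face $\tau$ missing $V_i$, let $z(\tau)$ be the vertex $v\in V_i$ in the support of $\mu_\tau$ that minimizes $\xi_v/\mu_\tau(v)$.

Consider a face $\sigma$ that meets exactly the parts indexed by $S$, and write $\sigma^j=\sigma\setminus V_j$ for $j\in S$. Let $U_\sigma$ be the set of $v\in V_i$ such that $\sigma\cup\{v\}$ lies in an edge of $\cE$. If the vertices $z(\sigma^j)$, $j\in S$, are all equal to one vertex $v\in U_\sigma$, then keep all edges of $\cF$ containing $\sigma$ and give them the label $v$.

Fix $v\in U_\sigma$ and put $a=\mu_\sigma(v)/s\le1$. By (C), $\mu_{\sigma^j}(v)\ge a$ for all $j\in S$. So all the $z(\sigma^j)$ equal $v$ provided that
\[\xi_w>\frac{\xi_v}a\sum_{j\in S}\mu_{\sigma^j}(w)\quad\text{for all }w\in V_i\setminus\{v\}.\]
This event has probability at least $\E e^{-(k-1)\xi_v/a}=a/(a+k-1)\ge a/k$. Hence the expected number of edges kept is at least
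\[\sum_\sigma d(\sigma)\sum_{v\in U_\sigma}\frac{\mu_\sigma(v)}{ks}=\frac1{ks}\sum_\sigma\sum_{v\in U_\sigma}d(\sigma\cup\{v\})\ge\frac{|\cE|}{ks}.\]
Fix an outcome in which at least this many edges are kept, and consider a tight path of kept edges. Consecutive edges $e,e'$ differ in one part only, so $e_{S\setminus\{j\}}=e'_{S\setminus\{j\}}$ for some $j\in S$. Therefore all edges of the path have the same label $v$. This vertex lies in an edge for which (A) fails, so $d(\{v\})<|\cF|/(sn)\le s^\beta$. For $j\in S$, every vertex of the path in $V_j$ lies in an edge together with $v$. So the path has at most $s^\beta$ vertices in $V_j$, and fewer than $k(s^\beta+1)<n$ vertices in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that $|\cH|\le c_02^{t\beta}n$ for an integer $t\ge1$, where $n$ is large in terms of $k$ and $t$. Apply Proposition \ref{free} with $s=2^t$ a total of $\lceil\beta s/c_0\rceil$ times, each time removing the subhypergraph found and giving it a new color. The number of uncolored edges is multiplied by at most $(1-c_0/s)^{\beta s/c_0}\le2^{-\beta}$, so at most $c_02^{(t-1)\beta}n$ remain. Continue with $s=2^{t-1},\dots,2$. At the end at most $c_0n<n-k+1$ edges remain, and they receive one last color.

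This coloring has no monochromatic $\dP$, and it uses at most $C_22^t$ colors for some $C_2=C_2(k)$. If $r\ge2C_2$, take the largest $t$ with $C_22^t\le r$. Then
\[\hat R(\dP,r)>c_02^{t\beta}n\ge c_0\Big(\frac r{2C_2}\Big)^{\beta}n.\]
For $r<2C_2$, the theorem follows from $\hat R(\dP,r)\ge n-k+1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AALV} D. Aharonov, I. Arad, Z. Landau and U. Vazirani, The detectability lemma and quantum gap amplification, {\em Proc. 41st STOC} (2009).

\bibitem{AS} O. Angel and Y. Spinka, Pairwise optimal coupling of multiple random variables, preprint (2019).

\bibitem{BDL} D. Bal, L. DeBiasio and A. Lo, A lower bound on the multicolor size-Ramsey numbers of paths in hypergraphs, arXiv:2308.13255.

\bibitem{Beck} J. Beck, On size Ramsey number of paths, trees, and circuits I, {\em J. Graph Theory} 7 (1983).

\bibitem{BLS} C. Beke, A. Li and J. Sahasrabudhe, The multicolour size Ramsey number of a path, arXiv:2511.16656.

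\bibitem{BKS} I. Ben-Eliezer, M. Krivelevich and B. Sudakov, The size Ramsey number of a directed path, {\em J. Combin. Theory Ser. B} 102 (2012).

\bibitem{DFMR} A. Dudek, S. La Fleur, D. Mubayi and V. R\"odl, On the size-Ramsey number of hypergraphs, {\em J. Graph Theory} 86 (2017).

\bibitem{EFRS} P. Erd\H{o}s, R. Faudree, C. Rousseau and R. Schelp, The size Ramsey number, {\em Period. Math. Hungar.} 9 (1978).

\bibitem{GV} L. Grave de Peralta and I. Valentiner-Branth, High-dimensional expanders from Kac--Moody--Steinberg groups, preprint (2024).

\bibitem{HKLMP} J. Han, Y. Kohayakawa, S. Letzter, G. O. Mota and O. Parczyk, The size-Ramsey number of 3-uniform tight paths, arXiv:1907.08086.

\bibitem{HS} P. Harsha and R. Saptharishi, A note on the elementary construction of high-dimensional expanders of Kaufman and Oppenheim, arXiv:1912.11225.

\bibitem{KO} T. Kaufman and I. Oppenheim, High dimensional expanders and coset geometries, arXiv:1710.05304.

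\bibitem{KT} J. Kleinberg and \'E. Tardos, Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields, {\em J. ACM} 49 (2002).

\bibitem{KW} D. Kleitman and K. Winston, On the number of graphs without 4-cycles, {\em Discrete Math.} 41 (1982).

\bibitem{Kriv} M. Krivelevich, Long cycles in locally expanding graphs, with applications, {\em Combinatorica} 39 (2019).

\bibitem{LPY} S. Letzter, A. Pokrovskiy and L. Yepremyan, Size-Ramsey numbers of tight paths, arXiv:2507.01498.

\bibitem{LW} L. Lu and Z. Wang, On the size-Ramsey number of tight paths, arXiv:1712.03247.

\bibitem{MU} M. Mitzenmacher and E. Upfal, {\em Probability and Computing}, Cambridge University Press, 2005.

\bibitem{Opp} I. Oppenheim, Local spectral expansion approach to high dimensional expanders part I: descent of spectral gaps, {\em Discrete Comput. Geom.} 59 (2018).

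\bibitem{SJ} A. Sinclair and M. Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, {\em Inform. and Comput.} 82 (1989).

\bibitem{ST} B. Sudakov and I. Tomon, The extremal number of tight cycles, {\em Int. Math. Res. Not.} (2022).

\bibitem{Winter} C. Winter, Lower bound on the size-Ramsey number of tight paths, arXiv:2104.11788.

\end{thebibliography}

\end{document}
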